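# Relative braid group symmetries on quantum supersymmetric pairs of arbitrary type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct relative braid group symmetries for every quantum supersymmetric pair of basic type that has a quasi $K$-matrix. This extends a theorem of Shen and Zhang for type sAIII. The proof is uniform and works for Drinfeld doubles of Nichols algebras of diagonal type with a symmetric braiding matrix. It therefore also covers odd black nodes, unbalanced parameters, and all Satake diagrams of symmetrizable Kac–Moody type. In the same generality we factorize the quasi $K$-matrix and prove the relative braid relations.

## 1. Introduction

### 1.1. Background

Lusztig's automorphisms [Lu93] make the braid group act on a quantum group. Kolb and Pellegrini [KP11] conjectured that the braid group of the relative Weyl group acts similarly on the iquantum groups of Letzter and Kolb [Le02, Ko14]. Wang and Zhang [WZ23] proved this in finite type. Their symmetry is a Lusztig automorphism followed by conjugation with a rank-one quasi $K$-matrix, and they check on the Satake diagrams of rank two that it preserves the iquantum group. They also proved the factorization of the quasi $K$-matrix conjectured in [DK19]. In Kac–Moody type the symmetries are known at locally quasi-split vertices [Zh22]; see [CLPRW] for another approach to the quasi-split case.

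For a Lie superalgebra the Weyl group gives way to a groupoid [HY08], and Lusztig's automorphisms become isomorphisms between different presentations [Ya99, He10]. Quantum supersymmetric pairs were developed in [KY20, Sh25] and, for all basic types, by Shen and Wang [SW25]. Shen and Zhang [SZ26] constructed relative braid group symmetries in type sAIII, with even black nodes and balanced parameters, by explicit computation in rank two. They set the extension to all basic types as a goal. The subsequent papers [CS26, CRZ26] concern Serre relations.

### 1.2. Goal and scope

We carry out that extension without case analysis and without a presentation of the iquantum supergroup. We work with the double $\mathbf U(\chi)$ of a Nichols algebra of diagonal type, as Kolb and Yakimov [KY20] do in the quasi-split case. The black nodes may form any subdiagram of finite type.

The generators of the iquantum supergroup are $B_i=F_i+\theta(F_i)$ for an automorphism $\theta$ of $\mathbf U$. Conjugation by a quasi $K$-matrix $\Upsilon_J$ agrees with $\theta$ on a subalgebra $\mathbf C$. For quantum groups, this form of the intertwining property is found in Appel and Vlaar [AV22, §8]. We observe that
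$$f\longmapsto \Upsilon_Jf\Upsilon_J^{-1}+\theta(f)$$
is then a $\theta$-twisted map of $\mathbf C$-bimodules. The rank-two computations thereby reduce to one statement on generators of a bimodule. The defining formula for the symmetries is that of [WZ23], and our recursion for the bimodule is akin to the one for root vectors in [Zh22].

We do not treat the universal iquantum groups of [WZ23] or the nonstandard parameters $\kappa_i$. The action on generators is given by a recursion, and we do not tabulate closed formulas.

### 1.3. Main results

A *Satake datum* $\mathbf x$ is a Satake diagram $(\chi,\mathbb I_\bullet,\tau)$ together with parameters. It defines a subalgebra $\mathbf U^\imath(\mathbf x)\subset\mathbf U(\chi)$. We call $\mathbf x$ *regular* if it has a quasi $K$-matrix $\Upsilon$. Proposition 3.7 tests this on the defining relations of $\mathbf U^+$.

Let $J\supset\mathbb I_\bullet$ be a $\tau$-stable subset of finite type, for instance $\mathbb I_\bullet\cup\{i,\tau i\}$. It determines a relative reflection $\mathbf r$ and a reflected datum $\tilde{\mathbf x}$. The parities, the positions of the black nodes and the parameters may all change. Let $T'_{\mathbf r}$ be the Lusztig isomorphism attached to $\mathbf r$, and let $T_{\mathbf r^{-1}}$ be its inverse.

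**Theorem A** (Theorem 4.1). *Suppose that the subdiagram $J$ has a quasi $K$-matrix $\Upsilon_J$. Then there are unique mutually inverse algebra isomorphisms*
$$\mathbf T'_J:\mathbf U^\imath(\tilde{\mathbf x})\to\mathbf U^\imath(\mathbf x),\qquad \mathbf T_J:\mathbf U^\imath(\mathbf x)\to\mathbf U^\imath(\tilde{\mathbf x})$$
*such that*
$$\mathbf T'_J(y)\,\Upsilon_J=\Upsilon_J\,T'_{\mathbf r}(y),\qquad \mathbf T_J(x)\,T_{\mathbf r^{-1}}(\Upsilon_J^{-1})=T_{\mathbf r^{-1}}(\Upsilon_J^{-1})\,T_{\mathbf r^{-1}}(x).$$

The only hypothesis is that the element $\Upsilon_J$ in these formulas exists.

**Theorem B** (Theorems 6.1–6.3). *Let $\mathbf x$ be regular.*

1. *Every reflection of $\mathbf x$ is regular.*
2. *The product of rank-one quasi $K$-matrices along a reduced expression of $w$ depends only on $w$. In finite type, for the longest $w$, it equals $\Upsilon$.*
3. *The relative symmetries satisfy the braid relations whenever the Lusztig isomorphisms do. The latter can always be so normalized, if the normalization may depend on the fundamental system.*

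**Corollary C** (§6.3). *Theorems A and B apply to:*

1. *all pairs of basic type for which [SW25] constructs a quasi $K$-matrix;*
2. *type sAIII with black nodes of arbitrary parity;*
3. *all Satake diagrams of symmetrizable Kac–Moody type, where at the distinguished parameter the symmetries are automorphisms of a single algebra.*

As an application, the iquantum supergroups attached to the $\binom{m+n}{n}$ diagrams for $\mathfrak{osp}(m|2n)\subset\mathfrak{gl}(m|2n)$ are isomorphic as algebras.

### 1.4. Organization

Section 2 collects facts on $\mathbf U(\chi)$. Section 3 introduces Satake data, their reflections and the quasi $K$-matrix. Section 4 deduces Theorem A from three propositions, which are verified in Section 5. Section 6 proves Theorem B and Corollary C.

## 2. Quantum supergroups

### 2.1. The algebra $\mathbf U(\chi)$

Fix a field $\Bbbk$, a finite set $\mathbb I$, the lattice $Q=\bigoplus_{i\in\mathbb I}\mathbb Z\alpha_i$ with positive cone $Q^+$, and a symmetric bicharacter $\chi:Q\times Q\to\Bbbk^\times$. For $J\subset\mathbb I$, let $Q_J$ be the span of the $\alpha_k$, $k\in J$. We write $x\propto y$ if $x\in\Bbbk^\times y$. Brackets denote ordinary commutators.

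Let $\mathsf S$ be the $Q^+$-graded space with basis the words in $\mathbb I$. The operator ${}_ir$ (resp. $r_i$) deletes the first (resp. last) letter of a word if that letter is $i$, and kills the word otherwise. Each ${}_ir$ commutes with each $r_j$. The quantum shuffle product [Ro98] on $\mathsf S$ satisfies
$${}_ir(xy)={}_ir(x)\,y+x^{(i)}\,{}_ir(y),\qquad r_i(xy)=x\,r_i(y)+r_i(x)\,y^{(i)},\tag{2.1}$$
where $x^{(i)}=\chi(\alpha_i,\mu)x$ for $x$ of weight $\mu$.

The Nichols algebra $\mathbf U^+$ is the subalgebra generated by the one-letter words $E_i$. Write $\mathbf U^+=\mathcal F/\mathcal R$, with $\mathcal F$ free on the $E_i$. If $\mathsf S$ is viewed as the graded dual of $\mathcal F$, then $\mathbf U^+$ is the annihilator of $\mathcal R$.

The algebra $\mathbf U=\mathbf U(\chi)$ has a triangular decomposition $\mathbf U^-\otimes\Bbbk[K_\mu:\mu\in Q]\otimes\mathbf U^+$. Here $\mathbf U^-$ is a copy of $\mathbf U^+$ with generators $F_i$ of weight $-\alpha_i$. With $K_i=K_{\alpha_i}$, we have
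$$K_\mu xK_\mu^{-1}=\chi(\mu,\nu)x\quad(x\in\mathbf U_\nu),\qquad [x,F_i]=r_i(x)K_i-K_i^{-1}\,{}_ir(x)\quad(x\in\mathbf U^+).\tag{2.2}$$
This is the double of [He10], modulo the central relations $L_i=K_i^{-1}$. It has an involution $\omega$ exchanging $E_i$ and $F_i$, and an anti-involution $\sigma$ fixing them. Both invert the $K_\mu$.

A *rescaling* is an automorphism acting on each $\mathbf U_\mu$ by $a(\mu)$, for a character $a$ of $Q$. We write $S\sim T$ if two isomorphisms differ by a rescaling.

Let $\widehat{\mathbf U}$ be the algebra of formal sums $\sum_\mu x_\mu$, $x_\mu\in\mathbf U_\mu$, supported on finitely many translates of $Q^+$. It contains $\mathbf U$ and $\widehat{\mathbf U}^+=\prod_\mu\mathbf U^+_\mu$. Isomorphisms that permute the weight spaces are applied to formal sums termwise.

**Example 2.1.** For a basic Lie superalgebra with any fundamental system, take $\chi(\mu,\nu)=(-1)^{|\mu||\nu|}q^{(\mu,\nu)}$. The positive part of the quantum supergroup is the Nichols algebra of $\chi$ [Ya94, Ya99]. Let $\varrho$ be the parity element. Replacing $K_i$ by $K_i\varrho^{|i|}$ and $F_i$ by $(q_i-q_i^{-1})F_i\varrho^{|i|}$ identifies the quantum supergroup of [SW25, SZ26] with $\mathbf U(\chi)\rtimes\langle\varrho\rangle$. For $\chi=q^{(\cdot,\cdot)}$ we get the quantum groups of symmetrizable Kac–Moody type.

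### 2.2. The Coxeter groupoid

Put $\operatorname{ad}_k(x)=E_kx-x^{(k)}E_k$. Let $m_{pj}$ be the largest $m$ with $\operatorname{ad}_p^m(E_j)\ne0$. Define $s_p\alpha_p=-\alpha_p$ and $s_p\alpha_j=\alpha_j+m_{pj}\alpha_p$ for $j\neq p$. We assume throughout that the $m_{pj}$ are finite for $\chi$ and for all its iterated reflections. This holds in Example 2.1.

The reflections generate a Coxeter groupoid $W$ [HY08]. A morphism with target $\chi$ is an automorphism $w$ of $Q$, and its source is $w^*\chi=\chi(w\,\cdot,w\,\cdot)$. Each object has a set of real roots $\Phi=\Phi^+\sqcup-\Phi^+$. We leave the objects out of the notation when they are determined by the context.

A morphism with a given target is determined by $\operatorname{Inv}(w)=\Phi^+\cap w(-\Phi^+)$, and $\ell(w)=|\operatorname{Inv}(w)|$. A product is *reduced* if the lengths add. The product $vw$ is reduced if and only if $v\operatorname{Inv}(w)\subset\Phi^+$, and then $\operatorname{Inv}(vw)=\operatorname{Inv}(v)\sqcup v\operatorname{Inv}(w)$.

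A subset $J$ is *of finite type* if the $s_k$, $k\in J$, generate a longest morphism $w_J$ with target $\chi$. Then $\operatorname{Inv}(w_J)=\Phi_J^+:=\Phi^+\cap Q_J$, and $w_J\alpha_k=-\alpha_{k^*}$ for a permutation $k\mapsto k^*$ of $J$.

### 2.3. Braid group symmetries on $\mathbf U$

We use the following results of Heckenberger [He10, Theorems 6.11, 6.19, 6.20], together with Matsumoto's theorem for $W$ [HY08].

**(L1)** There are isomorphisms $T_p:\mathbf U(s_p^*\chi)\to\mathbf U(\chi)$ with $T_p(K_\mu)=K_{s_p\mu}$ and, for $j\ne p$,
$$T_p(E_p)\propto F_pK_p,\quad T_p(F_p)\propto K_p^{-1}E_p,\quad T_p(E_j)\propto\operatorname{ad}_p^{m_{pj}}(E_j),\quad T_p(F_j)\propto\omega T_p(E_j).$$
The map $T'_p=\sigma T_p\sigma$ satisfies $T_p'T_p\sim\mathrm{id}$.

**(L2)** Up to rescaling, the product $T_w$ along a reduced expression depends only on $w$.

**(L3)** If $w\alpha_k\in\Phi^+$, then $T_w(E_k)\in\mathbf U^+$.

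We write $T_w$ and $T'_w\sim\sigma T_w\sigma$ for any representatives of their classes up to rescaling. Thus $T'_w\sim (T_{w^{-1}})^{-1}$, and both commute with $\omega$ up to rescaling. By (L3), if $w\alpha_k=\alpha_l$, then both send $E_k,F_k$ to multiples of $E_l,F_l$. Hence, for $k\in J$,
$$T_{w_J}(E_k)\propto F_{k^*}K_{k^*},\qquad T'_{w_J}(E_k)\propto K_{k^*}^{-1}F_{k^*},\qquad T'_{w_J}(F_k)\propto E_{k^*}K_{k^*}.\tag{2.3}$$

Let $\mathbf U^\pm_J$ be generated by the $E_k$, respectively the $F_k$, with $k\in J$. Put
$$N_J=\mathbf U^+\cap\bigcap_{k\in J}\ker r_k,\qquad {}^\sigma N_J=\sigma(N_J)=\mathbf U^+\cap\bigcap_{k\in J}\ker{}_kr.$$
Let $V_J$ be the span of the elements $\operatorname{ad}_{k_1}\cdots\operatorname{ad}_{k_n}(E_l)$ with $n\geq0$, $k_t\in J$ and $l\notin J$. Put ${}^\sigma V_J=\sigma(V_J)$. The next lemma is well known for quantum groups.

**Lemma 2.2.**

1. *$V_J$ generates $N_J$, and $\mathbf U^+=N_J\mathbf U_J^+$. In particular, $V_J$ is the part of $N_J$ of total degree one in the $E_l$, $l\notin J$.*
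2. *If $J$ is of finite type, then $T_{w_J}({}^\sigma N_J)=N_J$ and $T'_{w_J}(N_J)={}^\sigma N_J$.*

*Proof.* (1) Let $N$ be the subalgebra generated by $V_J$. By (2.1), $N\subset N_J$. Since the $\operatorname{ad}_k$, $k\in J$, preserve $N$, the space $N\mathbf U_J^+$ is a left ideal containing $1$. So it equals $\mathbf U^+$.

Write $x\in N_J$ as $\sum n_au_a$, with $u_a\in\mathbf U^+_J$ and with linearly independent $n_a\in N$. For $k\in J$ we have $0=r_k(x)=\sum n_ar_k(u_a)$. Suppose the largest length of a word occurring in the $u_a$ is positive. A suitable product of the $r_k$ then turns the $u_a$ into scalars, not all zero, which contradicts independence. Hence $x\in N$.

(2) Put $T=T_{w_J}$. It suffices to prove $T({}^\sigma N_J)\subset N_J$, since conjugating the same statement for $w_J^{-1}$ by $\sigma$ gives the reverse inclusion.

Suppose that $v\in{}^\sigma V_J$ is homogeneous and $x=T(v)\in N_J$. For $k\in J$ and $p=k^*$, formulas (2.2) and (2.3) give
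$$T(vE_k-E_kv^{(k)})\propto[x,F_p]K_p=-K_p^{-1}\,{}_pr(x)K_p\in N_J.$$
By (1), it remains to show that $T(E_l)\in N_J$ for $l\notin J$. For $|J|=1$ this is (L1), so (2) holds in that case.

In general, let $p\in J$ and write $w_J=s_pw$. By (L3), $y=T_w(E_l)$ and $T_p(y)$ both lie in $\mathbf U^+$. Write $y=\sum_nE_p^ny_n$ with $y_n\in{}^\sigma N_{\{p\}}$. Then $T_p(E_p^ny_n)\in F_p^nK_p^nN_{\{p\}}$, so the triangular decomposition forces $y=y_0$. Thus $T(E_l)\propto T_p(y)$ is killed by $r_p$. ∎

Call a choice of the $T'_w$ *coherent* if $T'_vT'_w=T'_{vw}$ for all reduced products. Lusztig's choice is coherent. A *chamber* is a morphism $u$ with a fixed target $\chi_0$; it corresponds to the fundamental system $\{u\alpha_i\}$.

**Lemma 2.3.** *A coherent choice exists if $T'_w:\mathbf U((uw)^*\chi_0)\to\mathbf U(u^*\chi_0)$ is allowed to depend on the chamber $u$.*

*Proof.* Let $G$ be the group of weight-preserving automorphisms of $\mathbf U(\chi_0)$ that fix all $K_\mu$. It preserves the left ideal generated by the $E_j$ and the $K_\mu-1$. So it acts on the quotient, which is $\mathbf U^-$ as a graded space. Its action on the lines $\Bbbk F_i$ is a homomorphism $c:G\to(\Bbbk^\times)^{\mathbb I}$, and $c$ is bijective on the rescalings.

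Choose a representative $S_u$ of $T'_u$ for each chamber $u$. Normalize $T'_w$ at $u$ by $c(S_uT'_wS_{uw}^{-1})=1$. This condition is multiplicative, so (L2) gives coherence. ∎

## 3. Quantum supersymmetric pairs

### 3.1. Satake diagrams

**Definition 3.1.** A *Satake diagram* $(\chi,\mathbb I_\bullet,\tau)$ consists of a subset $\mathbb I_\bullet$ of finite type, with longest morphism $w_\bullet$, and a permutation $\tau$ of $\mathbb I$. We require that
$$\Theta=-w_\bullet\tau$$
is an involution of $Q$ that preserves $\chi$ and fixes $\alpha_k$ for $k\in\mathbb I_\bullet$.

Nodes in $\mathbb I_\bullet$ are *black*, and nodes in $\mathbb I_\circ=\mathbb I\setminus\mathbb I_\bullet$ are *white*. We abbreviate the subscript $\mathbb I_\bullet$ to $\bullet$. We do not assume $w_\bullet^*\chi=\chi$, so black nodes may be odd.

Modulo $Q_\bullet$ we have $\Theta=-\tau$. Hence $\tau$ restricts to an involution of $\mathbb I_\circ$, and the fixed lattice $Q^\Theta$ is generated by $Q_\bullet$ and the $\alpha_i-\alpha_{\tau i}$. Relabelling by $\tau$ gives an isomorphism $\tau:\mathbf U(\chi)\to\mathbf U(w_\bullet^*\chi)$.

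### 3.2. The iquantum supergroup

Choose $g:Q\to\Bbbk^\times$ with $g(\mu+\nu)=g(\mu)g(\nu)\chi(\Theta\mu,\nu)^{-1}$. This is possible because $\chi(\Theta\mu,\nu)$ is symmetric. Then
$$\operatorname{tw}_\Theta(x)=g(\mu)K_{\Theta\mu}x\qquad(x\in\mathbf U_\mu)$$
defines an automorphism. Consider automorphisms
$$\theta\sim\operatorname{tw}_\Theta\circ T_{w_\bullet}\circ\tau\circ\omega.\tag{3.1}$$
They satisfy $\theta(K_\mu)=K_{\Theta\mu}$, $\theta(\mathbf U_\mu)=\mathbf U_{\Theta\mu}$ and $\theta(F_j)\propto T_{w_\bullet}(E_{\tau j})K_j^{-1}$. For black $k$, they multiply $E_k$ and $F_k$ by mutually inverse scalars.

**Definition 3.2.** A *Satake datum* $\mathbf x$ is a Satake diagram together with an automorphism (3.1) that fixes $F_k$ for all black $k$.

Let $\mathbf M$ be generated by the black $E_k,F_k$ and the $K_\mu$, $\mu\in Q^\Theta$. Then $\theta$ is the identity on $\mathbf M$. The *iquantum supergroup* $\mathbf U^\imath(\mathbf x)$ is generated by $\mathbf M$ and
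$$B_i=F_i+\theta(F_i)=F_i+\varsigma_i\,T_{w_\bullet}(E_{\tau i})K_i^{-1}\qquad(i\in\mathbb I_\circ).$$
Each parameter $\varsigma\in(\Bbbk^\times)^{\mathbb I_\circ}$ arises from exactly one $\theta$. We put $B_k=F_k$ for black $k$.

For white $i$, write
$$\theta(F_i)=K_i^{-1}\xi_i,\qquad\theta^{-1}(F_i)=\eta_iK_i.\tag{3.2}$$
By (3.1) and Lemma 2.2, $\xi_i\in N_\bullet$ and $\eta_i\in{}^\sigma N_\bullet$. Both have weight $-\Theta\alpha_i\in\alpha_{\tau i}+Q_\bullet$. For black $k$, put $\xi_k=\eta_k=0$.

From now on $J$ denotes a $\tau$-stable subset containing $\mathbb I_\bullet$, and $J_\circ=J\setminus\mathbb I_\bullet$. Let $\mathbf U_J^\imath$ be generated by $\mathbf M$ and the $B_i$, $i\in J_\circ$.

### 3.3. Relative Coxeter groupoids

Let $J$ be of finite type and put $\tilde{\mathbb I}_\bullet=\{k\in J:k^*\in\mathbb I_\bullet\}$. Following [BH99], define $\mathbf r=\mathbf r_J$ by the reduced factorization
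$$w_J=\mathbf r\,\tilde w_\bullet,\tag{3.3}$$
where $\tilde w_\bullet$ is the longest morphism of $\tilde{\mathbb I}_\bullet$ with target $\tilde\chi=\mathbf r^*\chi$. Then $\operatorname{Inv}(\mathbf r)=\Phi_J^+\setminus\Phi_\bullet^+$, and $\mathbf r$ maps the simple roots of $\tilde{\mathbb I}_\bullet$ onto those of $\mathbb I_\bullet$.

Fix a representative $\phi=T'_{\mathbf r}:\mathbf U(\tilde\chi)\to\mathbf U(\chi)$.

**Proposition 3.3.** *$\tilde{\mathbf x}=(\tilde\chi,\tilde{\mathbb I}_\bullet,\tau,\tilde\theta)$, with $\tilde\theta=\phi^{-1}\theta\phi$, is a Satake datum. Its lattice involution is $\tilde\Theta=\mathbf r^{-1}\Theta\mathbf r$, and $\phi(\tilde{\mathbf M})=\mathbf M$.*

*Proof.* The morphism $\mathbf s=\tau\mathbf r\tau^{-1}$ has target $w_\bullet^*\chi$ and inverts exactly the positive non-black roots in $Q_J$. So $w_\bullet\mathbf s$ is reduced with inversion set $\Phi_J^+$, that is, $w_\bullet\mathbf s=w_J=\mathbf r\tilde w_\bullet$. This gives
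$$\mathbf r^{-1}\Theta\mathbf r=-\mathbf r^{-1}w_\bullet\mathbf s\tau=-\tilde w_\bullet\tau,$$
so we have a Satake diagram.

Next, $\mathbf r^{-1}w_\bullet=\tilde w_\bullet\mathbf s^{-1}$. The left product is reduced, because $\mathbf r^{-1}$ keeps the black roots positive. The right one is then reduced by counting lengths. By (L2),
$$\tilde\theta\sim\operatorname{tw}_{\tilde\Theta}T_{\mathbf r^{-1}}T_{w_\bullet}T'_{\mathbf s}\,\tau\omega\sim\operatorname{tw}_{\tilde\Theta}T_{\tilde w_\bullet}T_{\mathbf s^{-1}}T'_{\mathbf s}\,\tau\omega\sim\operatorname{tw}_{\tilde\Theta}T_{\tilde w_\bullet}\tau\omega.$$
Finally, $\phi$ sends black generators to multiples of black generators. Hence $\phi(\tilde{\mathbf M})=\mathbf M$, and $\tilde\theta$ fixes $\tilde{\mathbf M}$. ∎

We call $\tilde{\mathbf x}$ the *reflection* of $\mathbf x$ in $J$, and mark its objects with a tilde. Only its parameters depend on the choice of $\phi$. Comparing inversion sets shows that $\mathbf r^{-1}$ is the element $\mathbf r_J$ of the reflected diagram.

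The *relative Coxeter groupoid* $W^\circ$ has Satake diagrams as objects. It is generated by the $\mathbf r_J$ with $J=\mathbb I_\bullet\cup\{i,\tau i\}$ of finite type. A *reduced expression* is a product of these generators that is reduced in $W$.

**Example 3.4.** For $\mathfrak{osp}(5|2)$, take the simple roots $\epsilon_1-\epsilon_2,\ \epsilon_2-\delta,\ \delta$, with the first one black and $\tau=\mathrm{id}$. This diagram is super admissible in the sense of [SW25, Definition 2.3]. Reflection at the middle node gives $\delta-\epsilon_1,\ \epsilon_1-\epsilon_2,\ \epsilon_2$, with the second one black. The new diagram is not super admissible, since $\epsilon_2(\rho_\bullet^\vee)=-\frac12$. So a class of diagrams larger than that of [SW25] is needed.

### 3.4. Quasi $K$-matrix

We use the recursions of [BW18, BK19], but solve them in the shuffle algebra, where there is no obstruction. The following is a version of the "fundamental lemma" conjectured in [BK15] and proved for quantum groups in [BW21] and [KY26].

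**Lemma 3.5.** *For all $i,j\in\mathbb I$ we have $r_i(\xi_j)={}_jr(\eta_i)\in\mathbf U_\bullet^+$. This element vanishes unless $i$ is white and $j=\tau i$.*

*Proof.* The vanishing follows from $\xi_j\in N_\bullet$, $\eta_i\in{}^\sigma N_\bullet$ and the weights. Let $i$ be white and $j=\tau i$. By (2.2),
$$\theta(F_j)F_i-\chi(\alpha_i,\alpha_j)F_i\theta(F_j)=K_j^{-1}[\xi_j,F_i]=K_j^{-1}r_i(\xi_j)K_i-K_j^{-1}K_i^{-1}\,{}_ir(\xi_j).$$
Apply $\theta^{-1}$, which fixes $\mathbf M$. The left side becomes $-[\eta_i,F_j]K_i$, so
$$K_j^{-1}\,{}_jr(\eta_i)K_i-r_j(\eta_i)K_jK_i=K_j^{-1}r_i(\xi_j)K_i-K_{-\Theta(\alpha_i+\alpha_j)}\,{}_ir(\xi_j).$$
The second term on each side has Cartan factor in $K_{\alpha_i+\alpha_j+Q_\bullet}$. Comparing components in $\mathbf U^+K_iK_j^{-1}$ gives the claim. ∎

By induction on word length, there is a unique $\Upsilon\in\prod_\mu\mathsf S_\mu$ with constant term $1$ and
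$${}_ir(\Upsilon)=-\xi_i\Upsilon\qquad(i\in\mathbb I).\tag{3.4}$$
Likewise, a solution of (3.4) with constant term $0$ vanishes.

The weights of $\Upsilon$ lie in the monoid
$$\Gamma=\sum_{i\in\mathbb I_\circ}\mathbb N(\alpha_i-\Theta\alpha_i).$$
For $\mu\in\Gamma$ we have $\Theta\mu=-\mu$, and $\chi(\nu,\mu)=1$ for all $\nu\in Q^\Theta$.

**Lemma 3.6.** *$\Upsilon$ commutes with the black $E_k$, and $r_i(\Upsilon)=-\Upsilon\eta_i$ for all $i$.*

*Proof.* For white $i$, the element $E_k=\theta(E_k)$ commutes with $\theta(F_i)$. This says that $\chi(\alpha_i,\alpha_k)E_k\xi_i=\xi_iE_k$. Together with $\Upsilon^{(k)}=\Upsilon$ and (2.1), it shows that $[E_k,\Upsilon]$ satisfies (3.4). Hence $[E_k,\Upsilon]=0$.

For $Z=r_i(\Upsilon)+\Upsilon\eta_i$, formula (2.1) gives
$${}_jr(Z)=-\xi_jZ-r_i(\xi_j)\Upsilon^{(i)}+\Upsilon^{(j)}\,{}_jr(\eta_i).$$
The last two terms cancel by Lemma 3.5, because $\Upsilon^{(i)}=\Upsilon^{(\tau i)}$ commutes with $\mathbf U^+_\bullet$. As $Z$ has constant term $0$, it vanishes. ∎

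We call $\mathbf x$ *regular* if $\Upsilon\in\widehat{\mathbf U}^+$, and then $\Upsilon$ is its *quasi $K$-matrix*. Let $\Upsilon_J$ be the sum of the components of $\Upsilon$ with weights in $Q_J$. It satisfies both recursions for $i\in J$. We call $J$ *regular* if $\Upsilon_J\in\widehat{\mathbf U}^+$. If $\mathbf x$ is regular, so is every $J$.

**Proposition 3.7.**

1. *If $J$ is regular, then $\Upsilon_J$ commutes with $F_l$ for $l\notin J$, and*
$$b\,\Upsilon_J=\Upsilon_J\,\theta^{-1}(b)\qquad(b\in\mathbf U_J^\imath).\tag{3.5}$$
2. *Let $Z\in\widehat{\mathbf U}^+$ have constant term $1$ and satisfy $B_iZ\in ZF_i+\widehat{\mathbf U}^+K_i$ for all $i\in\mathbb I$. Then $Z=\Upsilon$, so $\mathbf x$ is regular.*
3. *Fix homogeneous generators of the ideal $\mathcal R$. Then $\mathbf x$ is regular if and only if $\Upsilon$ vanishes on those generators whose weight lies in $\Gamma$.*

*Proof.* For $Z\in\widehat{\mathbf U}^+$, formula (2.2) gives
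$$B_iZ=ZF_i-r_i(Z)K_i+K_i^{-1}\big({}_ir(Z)+\xi_iZ\big).$$
This proves (2). With Lemma 3.6 it proves (3.5) for $b=B_i$, $i\in J$. The remaining generators of $\mathbf M$ commute with $\Upsilon_J$ by Lemma 3.6 and the weights. The claim on $F_l$ follows from (2.2).

In (3), necessity is clear. For sufficiency, assume that the components of $\Upsilon$ of smaller height than $\mu$ lie in $\mathbf U^+$. By the two recursions, all ${}_ir(\Upsilon_\mu)$ and $r_i(\Upsilon_\mu)$ lie in $\mathbf U^+$. Thus $\Upsilon_\mu$ kills every $E_i\mathcal R$ and $\mathcal RE_i$. It also kills the generators, so it kills $\mathcal R$. ∎

## 4. Main results

Throughout Sections 4 and 5, $J$ is regular and of finite type, and $\phi$, $\tilde{\mathbf x}$ are as in §3.3. Put
$$\mathbf C=\theta^{-1}(\mathbf U^\imath_J),\qquad\mathbf P=\sum_{l\notin J}\mathbf CF_l\mathbf C,\qquad\tilde{\mathbf P}=\sum_{l\notin J}\tilde{\mathbf U}_J^\imath F_l\tilde{\mathbf U}_J^\imath.$$

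**Theorem 4.1.**

1. *The formula $\mathbf T'_J(y)=\Upsilon_J\phi(y)\Upsilon_J^{-1}$ defines an algebra isomorphism $\mathbf U^\imath(\tilde{\mathbf x})\to\mathbf U^\imath(\mathbf x)$.*
2. *Its inverse $\mathbf T_J$ is characterized by $\mathbf T_J(x)\,\phi^{-1}(\Upsilon_J^{-1})=\phi^{-1}(\Upsilon_J^{-1})\,\phi^{-1}(x)$.*
3. *On $\tilde{\mathbf U}^\imath_J$ we have $\mathbf T'_J=\theta\phi$. For $l\notin J$, one can write $\phi(F_l)=\sum_ta_tF_{l_t}b_t$ with $a_t,b_t\in\mathbf C$ and $l_t\notin J$. For any such expression,*
$$\mathbf T'_J(\tilde B_l)=\sum_t\theta(a_t)\,B_{l_t}\,\theta(b_t).$$

*Proof.* We use three facts, which are proved in Section 5.

- (i) $\phi(\tilde{\mathbf U}_J^\imath)=\mathbf C$ (Proposition 5.1).
- (ii) $\theta\phi(F_l)$ commutes with $\Upsilon_J$ for $l\notin J$ (Proposition 5.2).
- (iii) $\phi(\tilde{\mathbf P})=\mathbf P$ (Proposition 5.4).

The formula in (1) defines an injective homomorphism $\mathbf T'_J:\mathbf U(\tilde\chi)\to\widehat{\mathbf U}$. By (3.5), conjugation by $\Upsilon_J$ agrees with $\theta$ on $\mathbf C$. By (i), $\mathbf T'_J$ therefore equals $\theta\phi$ on $\tilde{\mathbf U}_J^\imath$ and maps this algebra onto $\mathbf U_J^\imath$.

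Define a linear map $\Lambda:\mathbf U\to\widehat{\mathbf U}$ by
$$\Lambda(f)=\Upsilon_Jf\Upsilon_J^{-1}+\theta(f).$$
For $a,b\in\mathbf C$ and $l\notin J$, Proposition 3.7(1) gives
$$\Lambda(afb)=\theta(a)\Lambda(f)\theta(b),\qquad\Lambda(F_l)=B_l.\tag{4.1}$$
Since $\phi(\tilde B_l)=\phi(F_l)+\theta\phi(F_l)$, fact (ii) gives $\mathbf T'_J(\tilde B_l)=\Lambda(\phi(F_l))$. Together with (iii) and (4.1), this proves (3).

It also follows that $\mathbf T'_J(a\tilde B_lb)=\Lambda\phi(aF_lb)$ for $a,b\in\tilde{\mathbf U}_J^\imath$. Hence
$$\mathbf T'_J\Big(\sum_{l\notin J}\tilde{\mathbf U}_J^\imath\tilde B_l\tilde{\mathbf U}_J^\imath\Big)=\Lambda(\mathbf P)=\sum_{l\notin J}\mathbf U_J^\imath B_l\mathbf U_J^\imath.$$
So $\mathbf T'_J$ maps a generating set of $\mathbf U^\imath(\tilde{\mathbf x})$ onto one of $\mathbf U^\imath(\mathbf x)$. This proves (1). Part (2) follows by applying $\phi^{-1}$ to $\phi(y)\Upsilon_J^{-1}=\Upsilon_J^{-1}\mathbf T'_J(y)$. ∎

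**Remark 4.2.** In the super case, $\Theta$ preserves parity in all our examples. Then $\Upsilon_J$ is even, and the theorem extends to $\mathbf U^\imath\rtimes\langle\varrho\rangle$ with $\varrho\mapsto\varrho$.

The Lusztig isomorphisms of [SZ26] differ from ours by rescalings and by automorphisms $E_i\mapsto\pm E_i$, $K_i\mapsto\pm K_i$, $F_i\mapsto F_i$. Such an automorphism only changes the signs of the parameters. By Proposition 3.7(2), it carries quasi $K$-matrices to quasi $K$-matrices. The theorem thus holds in that convention too, and in type sAIII it gives the maps of [SZ26, Theorem A].

## 5. Verification of the three propositions

### 5.1. The generators indexed by $J$

**Proposition 5.1.** $\phi(\tilde{\mathbf U}_J^\imath)=\mathbf C$.

*Proof.* Put
$$\mathbf F=\sum_{i\in J_\circ}\mathbf MF_i\mathbf M,\qquad\mathbf X=\sum_{i\in J_\circ}\mathbf MK_i^{-1}E_i\mathbf M.$$
Let $\mathbf U_\bullet$ be generated by the black $E_k,F_k,K_k^{\pm1}$. By (L3), for white $i$, the maps $T_{w_\bullet}$, $T'_{w_\bullet}$ and their inverses send $E_i$ into $\mathbf U_\bullet E_i\mathbf U_\bullet$. Therefore
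$$\mathbf U_\bullet T_{w_\bullet}(E_i)\mathbf U_\bullet=\mathbf U_\bullet E_i\mathbf U_\bullet=\mathbf U_\bullet T'_{w_\bullet}(E_i)\mathbf U_\bullet.\tag{5.1}$$
Since $K_iK_{\tau i}^{-1}\in\mathbf M$, the first equality gives $\theta(\mathbf F)=\mathbf X$. Likewise $\tilde\theta(\tilde{\mathbf F})=\tilde{\mathbf X}$.

By the second equality, $\tilde{\mathbf X}$ is generated as an $\tilde{\mathbf M}$-bimodule by the elements $T'_{\tilde w_\bullet}(K_i^{-1}E_i)$, $i\in J\setminus\tilde{\mathbb I}_\bullet$. By (3.3) and (2.3), $\phi$ sends these to multiples of the $F_{i^*}$. So $\phi(\tilde{\mathbf X})=\mathbf F$, and $\phi(\tilde{\mathbf F})=\theta^{-1}(\mathbf F)$.

Now $\tilde{\mathbf U}_J^\imath$ is generated by $\tilde{\mathbf M}$ and the $f+\tilde\theta(f)$, $f\in\tilde{\mathbf F}$. Its image is thus generated by $\mathbf M$ and the $\theta^{-1}(f)+f$, $f\in\mathbf F$. That algebra is $\mathbf C$. ∎

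### 5.2. A commutation relation

**Proposition 5.2.** *The series $\phi^{-1}\theta^{-1}(\Upsilon_J)$ lies in $\widehat{\mathbf U}^+(\tilde\chi)$ and has weights in $Q_J$. Consequently $\theta\phi(F_l)$ commutes with $\Upsilon_J$ for $l\notin J$.*

*Proof.* Let $x$ be the component of $\Upsilon_J$ of weight $\mu=-\Theta\mu$. It commutes with $\mathbf M$, so it lies in $N_\bullet$ by (2.2). By Lemma 2.2, $T_{w_\bullet}^{-1}(x)\in\mathbf U_J^+$. Since $\operatorname{tw}_\Theta^{-1}(x)\propto K_\mu x$, formula (3.1) shows that $\theta^{-1}(x)$ lies in $K_{-\mu}\mathbf U^-_J$ and has weight $-\mu$.

By (2.3), it follows that $\theta^{-1}(x)=T'_{w_J}(z)$ for some $z\in\mathbf U_J^+$. As $\theta^{-1}(x)$ commutes with $\mathbf M$, formula (2.3) also shows that $z$ commutes with $F_k$ for $k\in\tilde{\mathbb I}_\bullet$. Thus $z\in N_{\tilde{\mathbb I}_\bullet}$, and Lemma 2.2 gives
$$\phi^{-1}\theta^{-1}(x)\propto T'_{\tilde w_\bullet}(z)\in\mathbf U_J^+.$$
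This element commutes with $F_l$ for $l\notin J$. Applying $\theta\phi$ gives the last claim. ∎

### 5.3. The generators outside $J$

Put $V=\omega({}^\sigma V_J)\subset\mathbf U^-$. It is spanned by the elements obtained from the $F_l$, $l\notin J$, by iterating the operators
$$D_k(f)=fF_k-\chi(\alpha_k,\nu)F_kf\qquad(k\in J,\ f\in\mathbf U^-_{-\nu}).$$
Let $V_{\le n}$ be the span of the homogeneous elements of $V$ of height at most $n$. By Lemma 2.2(1), $r_k$ preserves ${}^\sigma V_J$ for $k\in J$. So (2.2) gives
$$[V_{\le n},E_k]\subset V_{\le n-1}K_k^{-1}\qquad(k\in J).\tag{5.2}$$

**Lemma 5.3.** *For each $i\in J_\circ$, let $\zeta_i\in{}^\sigma N_\bullet$ be any element of weight in $\alpha_{\tau i}+Q_\bullet$. Let $\mathbf D$ be the algebra generated by $\mathbf M$ and the $C_i=F_i+\zeta_iK_i$. Then $V\subset\sum_{l\notin J}\mathbf DF_l\mathbf D$.*

*Proof.* We first claim that, for all $n$,
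$$[V_{\le n},\zeta_i]\subset\mathbf MV_{\le n-1}\mathbf M\,K_{\tau i}^{-1}.\tag{5.3}$$
By Lemma 2.2(1), $\zeta_i$ is a linear combination of elements obtained from $E_{\tau i}$ by iterating $\zeta\mapsto\zeta E_k-E_k\zeta^{(k)}$ with $k$ black. We prove (5.3) for these by induction on the number of steps. For $E_{\tau i}$ it is (5.2).

Let $f\in V_{\le n}$, write $[f,E_k]=f'K_k^{-1}$ with $f'\in V_{\le n-1}$, and let $\zeta^{(k)}=c\zeta$. Since $cK_k^{-1}\zeta=\zeta K_k^{-1}$, we have
$$[f,\zeta E_k-cE_k\zeta]=[f,\zeta]E_k-cE_k[f,\zeta]-[f',\zeta]K_k^{-1}.$$
This completes the induction and proves (5.3).

Now suppose that $V_{\le n}$ lies in the bimodule $\sum_l\mathbf DF_l\mathbf D$, as it does for $n=1$. Let $f\in V_{\le n}$ have weight $-\nu$. For black $k$, the element $D_k(f)$ clearly lies in the bimodule. For $i\in J_\circ$,
$$D_i(f)=fC_i-\chi(\alpha_i,\nu)C_if-[f,\zeta_i]K_i.\tag{5.4}$$
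The last term lies in $\mathbf MV_{\le n-1}\mathbf M$ by (5.3), because $K_{\tau i}^{-1}K_i\in\mathbf M$. So $V_{\le n+1}$ lies in the bimodule. ∎

**Proposition 5.4.** $\phi(\tilde{\mathbf P})=\mathbf P$.

*Proof.* Let $l\notin J$. The element $z=(T'_{\tilde w_\bullet})^{-1}(E_l)$ lies in $N_{\tilde{\mathbb I}_\bullet}$ by Lemma 2.2. It involves only $E_l$ and generators indexed by $\tilde{\mathbb I}_\bullet$, so it lies in $N_J$. Hence $\phi(E_l)\propto T'_{w_J}(z)\in{}^\sigma N_J$. This element has degree one outside $J$, so $\phi(F_l)\in V$.

Lemma 5.3 with $\zeta_i=\eta_i$ has $\mathbf D=\mathbf C$ and gives $\phi(F_l)\in\mathbf P$. By Proposition 5.1, $\phi(\tilde{\mathbf P})\subset\mathbf P$.

For the converse, apply the first paragraph to the reflected diagram and $\mathbf r^{-1}$. It gives $\sigma\phi^{-1}(F_l)\propto T'_{\mathbf r^{-1}}(F_l)\in\tilde V$. Now use Lemma 5.3 with $\zeta_i=\sigma(\tilde\xi_i)$, for which $\mathbf D=\sigma(\tilde{\mathbf U}_J^\imath)$. Applying $\sigma$ yields $\phi^{-1}(F_l)\in\tilde{\mathbf P}$, and so $\phi^{-1}(\mathbf P)\subset\tilde{\mathbf P}$. ∎

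This completes the proof of Theorem 4.1. Formulas (4.1) and (5.4) compute $\mathbf T'_J(\tilde B_l)=\Lambda(\phi(F_l))$ recursively, through
$$\Lambda(D_if)=\Lambda(f)B_i-\chi(\alpha_i,\nu)B_i\Lambda(f)-\Lambda([f,\eta_i]K_i)\qquad(i\in J).$$

## 6. Relative braid group actions

### 6.1. Factorization of the quasi $K$-matrix

**Theorem 6.1.** *If $\mathbf x$ is regular and $J$ is of finite type, then $\tilde{\mathbf x}$ is regular. Moreover,*
$$\tilde\Upsilon=\phi^{-1}(\Upsilon_J^{-1}\Upsilon)\,\tilde\Upsilon_J,\qquad\tilde\Upsilon_J=\phi^{-1}\theta^{-1}(\Upsilon_J).\tag{6.1}$$

*Proof.* Put $\Xi=\Upsilon_J^{-1}\Upsilon$. For $k\in J$, formulas (2.1) and (3.4) give $\Upsilon_J^{(k)}\,{}_kr(\Xi)=0$. So the components of $\Xi$ lie in ${}^\sigma N_J$. By Lemma 2.2,
$$\phi^{-1}({}^\sigma N_J)=T'_{\tilde w_\bullet}(N_J)\subset\mathbf U^+.$$
Put $\psi=\phi^{-1}\theta^{-1}=\tilde\theta^{-1}\phi^{-1}$. By Proposition 5.2, the series $Z=\phi^{-1}(\Xi)\psi(\Upsilon_J)$ lies in $\widehat{\mathbf U}^+(\tilde\chi)$. Its constant term is $1$.

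Let $y\in\mathbf U^\imath(\tilde{\mathbf x})$ and $b=\mathbf T'_J(y)$. From $b\Upsilon_J=\Upsilon_J\phi(y)$ and $b\Upsilon=\Upsilon\theta^{-1}(b)$ we get $\phi(y)\Xi=\Xi\,\theta^{-1}(b)$. Apply $\phi^{-1}$ to this identity, and $\psi$ to the first one:
$$y\,\phi^{-1}(\Xi)=\phi^{-1}(\Xi)\,\psi(b),\qquad\psi(b)\,\psi(\Upsilon_J)=\psi(\Upsilon_J)\,\tilde\theta^{-1}(y).$$
Thus $yZ=Z\tilde\theta^{-1}(y)$, and Proposition 3.7(2) gives $Z=\tilde\Upsilon$. The series $\Xi$ has no nonzero weight in $Q_J$, so $\tilde\Upsilon_J=\psi(\Upsilon_J)$. ∎

Let $\mathbf x=\mathbf x_0$ be regular, and let $w=\mathbf r_1\cdots\mathbf r_m$ be a reduced expression in $W^\circ$. Here $\mathbf r_t=\mathbf r_{J_t}$, and $\mathbf x_t$ is the reflection of $\mathbf x_{t-1}$ in $J_t$ by means of $\phi_t=T'_{\mathbf r_t}$. All $\mathbf x_t$ are regular by Theorem 6.1. Put
$$\Upsilon^{[t]}=\phi_1\cdots\phi_{t-1}\big(\Upsilon_{J_t}(\mathbf x_{t-1})\big),\qquad\Upsilon_{\underline w}=\Upsilon^{[1]}\cdots\Upsilon^{[m]}.$$
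The morphism $\mathbf r_1\cdots\mathbf r_{t-1}$ keeps all simple roots of $J_t$ positive. So $\Upsilon^{[t]}\in\widehat{\mathbf U}^+$ by (L3). The weights of $\Upsilon_{J_t}$ are sums of roots in $\operatorname{Inv}(\mathbf r_t)$. Hence those of $\Upsilon_{\underline w}$ are sums of roots in $\operatorname{Inv}(w)$, and they lie in $-wQ^+$.

The next proof uses the uniqueness of a factorization along two disjoint cones, a device familiar from wall-crossing [KS08].

**Theorem 6.2.** *The weights of $\Xi_{\underline w}=\Upsilon_{\underline w}^{-1}\Upsilon$ lie in $wQ^+$. The series $\Upsilon_w:=\Upsilon_{\underline w}$ depends only on $\mathbf x$ and $w$. If $\mathbb I$ is of finite type and $w=\mathbf r_{\mathbb I}$, then $\Upsilon=\Upsilon_w$.*

*Proof.* We prove the first claim by induction on $m$, the case $m=0$ being clear. Write $w=\mathbf r_1v$, $J=J_1$ and $\phi=\phi_1$. Then $\Upsilon_{\underline w}=\Upsilon_J\phi(\tilde\Upsilon_{\underline v})$, so (6.1) gives
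$$\Xi_{\underline w}=\phi\big(\tilde\Upsilon_{\underline v}^{-1}\tilde\Upsilon\tilde\Upsilon_J^{-1}\big)=\phi\big(\tilde\Xi_{\underline v}\tilde\Upsilon_J^{-1}\big).$$
The weights of $\tilde\Xi_{\underline v}$ lie in $vQ^+$ by induction. Those of $\tilde\Upsilon_J$ are sums of roots in $\operatorname{Inv}(\mathbf r_1^{-1})$. They lie in $vQ^+$ because $v^{-1}\mathbf r_1^{-1}$ is reduced. The first claim follows.

Suppose that $\Upsilon=A\Xi=A'\Xi'$ are the factorizations from two reduced expressions of $w$. Then $A'^{-1}A=\Xi'\Xi^{-1}$ has weights in $(-wQ^+)\cap wQ^+=\{0\}$. So $A=A'$.

If $w=\mathbf r_{\mathbb I}$, then $Q^+\cap wQ^+\subset Q_\bullet$. All weights of $\Xi_{\underline w}$ satisfy $\Theta\mu=-\mu$, so $\Xi_{\underline w}=1$. ∎

### 6.2. Braid relations

We first identify the braid relations of $W^\circ$. Let $J$ be of finite type, and let $w$ be a reduced product of generators inside $J$. The map $w$ preserves the black simple roots and intertwines the lattice involutions. So for white $k$, the roots $w\alpha_k$ and $w\alpha_{\tau k}$ have the same sign. If they are positive for some $k\in J$, then $w$ can be prolonged by the corresponding generator. Otherwise $w=\mathbf r_J$.

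Hence $\mathbf r_J$ has a reduced expression in $W^\circ$. If $J_\circ$ consists of two $\tau$-orbits, it has exactly two, one for each first factor. Their equality is the *braid relation* of $J$.

**Theorem 6.3.** *In the notation of §6.1,*
$$\mathbf T'_{J_1}\cdots\mathbf T'_{J_m}(y)=\Upsilon_w\;\phi_1\cdots\phi_m(y)\;\Upsilon_w^{-1}\qquad(y\in\mathbf U^\imath(\mathbf x_m)).$$
*For a coherent choice of Lusztig isomorphisms, both $\mathbf x_m$ and this composite depend only on $\mathbf x$ and $w$. In particular, the $\mathbf T'_J$ and their inverses satisfy the braid relations of $W^\circ$.*

*Proof.* Iterating $\mathbf T'_{J_t}(y)\Upsilon_{J_t}=\Upsilon_{J_t}\phi_t(y)$ gives
$$\mathbf T'_{J_1}\cdots\mathbf T'_{J_m}(y)\,\Upsilon_{\underline w}=\Upsilon_{\underline w}\,\phi_1\cdots\phi_m(y).$$
Now apply Theorem 6.2. For a coherent choice, $\phi_1\cdots\phi_m=T'_w$, and the automorphism of $\mathbf x_m$ is $(T'_w)^{-1}\theta T'_w$. ∎

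With Lemma 2.3, the relative braid groupoid therefore acts on the family of algebras $\mathbf U^\imath(\mathbf x)$, indexed by chambers and regular data on them. For an arbitrary choice of the $\phi_t$, the two sides of a braid relation differ by the same rescaling as the corresponding Lusztig isomorphisms. This proves Theorem B.

### 6.3. Applications

**Basic types.** A super Satake diagram of [SW25] has even black nodes, and its $\tau$ preserves parities and the bilinear form. So it satisfies Definition 3.1. Under Example 2.1, its iquantum supergroup with $\kappa_i=0$ becomes $\mathbf U^\imath(\mathbf x)\rtimes\langle\varrho\rangle$.

Under the restriction on the diagram and the conditions on the parameters imposed there, [SW25, Theorem 6.9] provides a series $Z\in\widehat{\mathbf U}^+$ with constant term $1$. It commutes with $\mathbf M$ and $\varrho$, and satisfies $B_{\tau i}Z=Z\,\sigma\tau(B_i)$ for white $i$. After multiplication by $\varrho^{|i|}$, these relations have the form required in Proposition 3.7(2). Hence $\mathbf x$ is regular. Every subset is of finite type, so the symmetries exist at all white nodes. This proves Corollary C(1).

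For the next two examples, recall [Ya94] that the defining relations of $\mathbf U^+$ in type $A$ have weights
$$\alpha_i+\alpha_j\ \ (|i-j|>1),\qquad2\alpha_i+\alpha_{i\pm1}\ \ (i\text{ even}),\qquad2\alpha_i,\ \ \alpha_{i-1}+2\alpha_i+\alpha_{i+1}\ \ (i\text{ odd}).\tag{6.2}$$
Here "even" and "odd" refer to the parity of the node.

**Type sAIII with odd black nodes.** Let $N=m+n\ge2r+2$, with $r\geq1$. Order the weights $\epsilon_1,\dots,\epsilon_N$ of $\mathfrak{gl}(m|n)$ so that $\epsilon_a$ and $\epsilon_{N+1-a}$ have the same parity for $a\le r$. The remaining parities are arbitrary. Take $\mathbb I_\bullet=\{r+1,\dots,N-r-1\}$ and $\tau i=N-i$. Then $\Theta$ exchanges $\epsilon_a$ and $\epsilon_{N+1-a}$ for $a\le r$, and fixes the other weights. Such pairs appear in [Sh25], where a quasi $K$-matrix is obtained only for even black nodes.

The monoid $\Gamma$ is generated by $\alpha_r+\dots+\alpha_{N-r}$ and the $\alpha_j+\alpha_{\tau j}$, $j<r$. Only the latter occur in (6.2). For $j<r$ or $j>N-r$, write $\xi_j=c_jE_{\tau j}$. By (3.4), the word $(j,\tau j)$ has coefficient $-c_j$ in $\Upsilon$. By Proposition 3.7(3), the datum is regular exactly when
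$$c_j=\chi(\alpha_j,\alpha_{\tau j})\,c_{\tau j}\qquad(j<r).$$
No condition is placed on $\varsigma_r$ and $\varsigma_{N-r}$. This proves Corollary C(2).

**The pair $\mathfrak{osp}(m|2n)\subset\mathfrak{gl}(m|2n)$.** Arrange $m$ blocks, each consisting of one even weight, and $n$ blocks, each consisting of two odd weights, in any order. Make the nodes inside the blocks black, and take $\tau=\mathrm{id}$.

The monoid $\Gamma$ is generated by the elements $2\alpha_i+\sum_k\alpha_k$, where $i$ is white and $k$ runs over its black neighbours. An odd white node has one black neighbour, and an even white node has zero or two. So no weight in (6.2) lies in $\Gamma$, and every choice of parameters is regular.

Reflection at a white node exchanges the two adjacent blocks. Thus all $\binom{m+n}n$ arrangements lie in one orbit. Over an algebraically closed field, rescalings identify all parameters. By Theorem 4.1, all these iquantum supergroups are isomorphic as algebras. This bears on the question discussed in [SW25, Remark 7.8]; we claim no compatibility with coproducts.

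**Kac–Moody type.** Let $\chi=q^{(\cdot,\cdot)}$ over $\mathbb C(q^{1/2})$. Let $(\mathbb I_\bullet,\tau)$ be an admissible pair [Ko14], with $\tau$ preserving the form. We use Lusztig's generators and $T_i=T''_{i,+1}$.

Every parameter with $\varsigma_i=\varsigma_{\tau i}$ is regular. Indeed, suppose that a Serre weight $(1-a_{ij})\alpha_i+\alpha_j$ lies in $\Gamma$.

- If $j$ is white, then $i=\tau j$, $a_{ij}=0$ and $-\Theta\alpha_j=\alpha_i$. The condition of Proposition 3.7(3) is then $\varsigma_i=\varsigma_j$.
- If $j$ is black, then $i=\tau i$ is white and $w_\bullet\alpha_i=\alpha_i+\alpha_j$. This gives $\alpha_i(\rho^\vee_\bullet)=-\frac12$, which admissibility excludes.

Let $\omega_\diamond\sim\omega$ be the involution with $E_i\mapsto-q_iF_i$ and $F_i\mapsto-q_i^{-1}E_i$. The formulas of [Lu93, 37.1.3] show that it commutes with every $T_i$. Take $g(\mu)=q^{-(\Theta\mu,\mu)/2}$ and
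$$\theta_\diamond=\operatorname{tw}_\Theta T_{w_\bullet}\tau\,\omega_\diamond.$$
Since $T_{w_\bullet}(E_{\tau k})=-F_kK_k$ for black $k$, this automorphism fixes the black $F_k$. Its parameters are
$$\varsigma_j=-q^{-(\alpha_j,\ \alpha_j+w_\bullet\alpha_{\tau j})/2},$$
the distinguished parameters of [WZ23].

Let $J=\mathbb I_\bullet\cup\{i,\tau i\}$ be of finite type. Then $\mathbf r=w_Jw_\bullet$ is an involution commuting with $w_\bullet$ and $\tau$ [DK19, §2.3], and $\tilde{\mathbb I}_\bullet=\mathbb I_\bullet$. So $T'_{\mathbf r}=T_{\mathbf r}^{-1}$ commutes with each of the four factors of $\theta_\diamond$, and $\tilde{\mathbf x}=\mathbf x$. By Theorems 4.1 and 6.3, the $\mathbf T'_J$ are automorphisms of $\mathbf U^\imath(\mathbf x)$ and satisfy the relative braid relations. This proves Corollary C(3).

## References

- [AV22] A. Appel, B. Vlaar, *Universal K-matrices for quantum Kac–Moody algebras*, Represent. Theory 26 (2022).
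- [BH99] B. Brink, R. Howlett, *Normalizers of parabolic subgroups in Coxeter groups*, Invent. Math. 136 (1999).
- [BK15] M. Balagović, S. Kolb, *The bar involution for quantum symmetric pairs*, Represent. Theory 19 (2015).
- [BK19] M. Balagović, S. Kolb, *Universal K-matrix for quantum symmetric pairs*, J. Reine Angew. Math. 747 (2019).
- [BW18] H. Bao, W. Wang, *A new approach to Kazhdan–Lusztig theory of type B via quantum symmetric pairs*, Astérisque 402 (2018).
- [BW21] H. Bao, W. Wang, *Canonical bases arising from quantum symmetric pairs of Kac–Moody type*, Compos. Math. 157 (2021).
- [CLPRW] J. Chen, M. Lu, X. Pan, S. Ruan, W. Wang, *iQuantum groups and iHopf algebras I: foundation*, preprint (2025).
- [CRZ26] J. Chen, S. Ruan, H. Zhu, *Quantum supersymmetric pairs and the Serre relations via iHopf algebras*, arXiv:2609.13977.
- [CS26] W. Cui, Y. Shen, *A Serre-type presentation for ıquantum supergroups of type A*, arXiv:2609.02176.
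- [DK19] L. Dobson, S. Kolb, *Factorisation of quasi K-matrices for quantum symmetric pairs*, Selecta Math. 25 (2019).
- [He10] I. Heckenberger, *Lusztig isomorphisms for Drinfel'd doubles of bosonizations of Nichols algebras of diagonal type*, J. Algebra 323 (2010).
- [HY08] I. Heckenberger, H. Yamane, *A generalization of Coxeter groups, root systems, and Matsumoto's theorem*, Math. Z. 259 (2008).
- [Ko14] S. Kolb, *Quantum symmetric Kac–Moody pairs*, Adv. Math. 267 (2014).
- [KP11] S. Kolb, J. Pellegrini, *Braid group actions on coideal subalgebras of quantized enveloping algebras*, J. Algebra 336 (2011).
- [KS08] M. Kontsevich, Y. Soibelman, *Stability structures, motivic Donaldson–Thomas invariants and cluster transformations*, arXiv:0811.2435.
- [KY20] S. Kolb, M. Yakimov, *Symmetric pairs for Nichols algebras of diagonal type via star products*, Adv. Math. 365 (2020).
- [KY26] S. Kolb, M. Yakimov, *Short star products for quantum symmetric pairs and applications*, arXiv:2603.06132.
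- [Le02] G. Letzter, *Coideal subalgebras and quantum symmetric pairs*, MSRI Publ. 43 (2002).
- [Lu93] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.
- [Ro98] M. Rosso, *Quantum groups and quantum shuffles*, Invent. Math. 133 (1998).
- [Sh25] Y. Shen, *Quantum supersymmetric pairs and ıSchur duality of type AIII*, J. Algebra 661 (2025).
- [SW25] Y. Shen, W. Wang, *Quantum supersymmetric pairs of basic types*, Comm. Math. Phys. 406 (2025).
- [SZ26] Y. Shen, W. Zhang, *Relative braid group symmetries on quantum supersymmetric pairs of type sAIII*, arXiv:2605.01696.
- [WZ23] W. Wang, W. Zhang, *An intrinsic approach to relative braid group symmetries on ıquantum groups*, Proc. Lond. Math. Soc. 127 (2023).
- [Ya94] H. Yamane, *Quantized enveloping algebras associated with simple Lie superalgebras and their universal R-matrices*, Publ. RIMS 30 (1994).
- [Ya99] H. Yamane, *On defining relations of affine Lie superalgebras and affine quantized universal enveloping superalgebras*, Publ. RIMS 35 (1999).
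- [Zh22] W. Zhang, *Relative braid group symmetries on ıquantum groups of Kac–Moody type*, arXiv:2209.12860.
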